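\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Coind}{Coind}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Qu}[Th]{Question}
\newtheorem{Rk}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
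\numberwithin{equation}{section}

\begin{document}

\title[Fields of linearization]{Fields of linearization of finite subgroups\\ of Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the behaviour of linearizability under base change is as general as the existence of rational points on projective varieties. Let $k$ be a field of characteristic different from $2$, and let $Z$ be any projective $k$-scheme. We construct a Klein four-subgroup of some Cremona group $\Cr_n(k)$ which becomes linearizable over an extension $F/k$ if and only if $Z$ has an $F$-point. The same criterion governs its stable linearizability. Thus every failure of the Hasse principle for projective varieties is reproduced by a linearization problem. In particular, the local-global principle for linearization fails for subgroups on which the Picard obstruction and all obstructions coming from unramified cohomology vanish.
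\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with finite subgroups of the Cremona group $\Cr_n(k)$, the group of birational self-maps of $\PP^n_k$, and with what happens to them when the field $k$ is enlarged.

\begin{Def}
Let $G\subset\Cr_n(k)$ be a finite subgroup, and let $F/k$ be a field extension. We call $G$ \emph{$F$-linearizable} if some element of $\Cr_n(F)$ conjugates it into $\GL_n(F)$. We call $G$ \emph{stably projectively $F$-linearizable} if, for some $N\ge n$, an element of $\Cr_N(F)$ conjugates it into $\PGL_{N+1}(F)$. Here $G$ acts trivially on the added variables.
\end{Def}

Projective linearizability and stable linearizability lie between these two properties. Write $\cL(G)$ for the class of extensions $F/k$ over which $G$ is linearizable. For a $k$-scheme $Z$, write $\cP(Z)$ for the class of extensions $F/k$ with $Z(F)\ne\emptyset$.

Kunyavski\u\i\ \cite{Ku2} proposed to study how linearizability depends on the ground field. For every global field $k$ of characteristic different from $2$ and every $n\geq 3$, he found an involution in $\Cr_n(k)$ that is linearizable over all completions $k_v$ but not over $k$. His obstruction is the geometric Picard group of a smooth projective model, viewed as a module over $G\times\Gal(\bar k/k)$: for a linearizable group this module is stably permutation. One would like to know whether obstructions of this kind account for all such examples. Behind this lies a more basic problem.

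\begin{Qu}\label{q:main}
Which classes of extensions of $k$ are of the form $\cL(G)$?
\end{Qu}

The known criteria for the parallel problem of rationality involve very special varieties. A Severi--Brauer variety or a smooth quadric is rational if and only if it has a point. The same holds for universal torsors over quartic del Pezzo surfaces in characteristic zero, by Tschinkel and Zhang \cite{TZ}. A smooth intersection of two quadrics in $\PP^5$ is rational if and only if a certain torsor under an abelian surface has a point \cite{HT}, \cite{BW}. Accordingly, the counter-examples to the local-global principle for rationality in \cite{Ku1} and \cite{FJ} come from Galois lattices and from Tate--Shafarevich groups. Our main result shows that no such restriction exists for linearization.

\begin{ThA}[cf. Theorem \ref{th:main}]
Let $k$ be a field of characteristic different from $2$, and let $Z$ be a projective $k$-scheme. For all sufficiently large $n$ there is a subgroup $G\cong(\ZZ/2)^2$ of $\Cr_n(k)$ such that, for every field extension $F/k$, the following are equivalent:

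$\bullet$ $G$ is $F$-linearizable;

$\bullet$ $G$ is stably projectively $F$-linearizable;

$\bullet$ $Z(F)\neq\emptyset$.
\end{ThA}

One may replace $(\ZZ/2)^2$ with any finite group containing it. The group $G$ that we construct fixes a smooth $k$-point on a suitable model, so the obstruction is not a lack of rational fixed points.

In characteristic zero, Theorem A has a converse. Call a class \emph{Diophantine} if it equals $\cP(Y)$ for a $k$-scheme $Y$ of finite type. Then a Diophantine class is of the form $\cL(G)$ for a Klein four-group $G$ if and only if it is defined by a projective scheme (Proposition \ref{prop:converse}). This answers Question \ref{q:main} for Klein four-groups and Diophantine classes.

Over a global field, Theorem A turns each projective counter-example to the Hasse principle into a counter-example for linearization. Very simple choices of $Z$ already give the following.

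\begin{ThB}
Let $k$ be a global field of characteristic different from $2$, and let $G$ be a finite group containing $(\ZZ/2)^2$. Each of the following situations occurs for a suitable embedding $G\subset\Cr_n(k)$.
\begin{enumerate}
\item[(i)] The group $G$ is linearizable over every $k_v$, over a quadratic extension of $k$, and over a cubic extension of $k$. The Picard module of every smooth projective model is stably permutation. Yet $G$ is not stably projectively $k$-linearizable.
\item[(ii)] The group $G$ is linearizable over every $k_v$. It is not stably projectively linearizable over any solvable extension of $k$, nor over any extension of degree less than a prescribed number.
\item[(iii)] The places $v$ such that $G$ is not $k_v$-linearizable form a prescribed finite set of non-complex places.
\end{enumerate}
\end{ThB}

In (i), every obstruction obeying restriction and corestriction vanishes, see Remark \ref{rk:motivic}.

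The proof of Theorem A has two ingredients. The first is a system of quadratic equations
$$
c_1M_1f(v_1)+\dots+c_mM_mf(v_m)=0,
$$
where $f$ is a quadratic map built from the equations of $Z$, and the $M_i$ are fixed matrices. A point of $Z$ makes this system linear in some of the variables, and this yields the linearization. If $Z$ has no point and the $c_i$ are independent parameters, the relevant solutions do not exist. The first assertion is the classical projection of an intersection of quadrics from a linear subspace, cf. \cite{CTSSD}. The second is close in spirit to the Amer--Brumer theorem \cite{Br} and to its variant in \cite{CTL}.

The second ingredient keeps the parameters independent along every rational curve on a twisted form of our variety. We place them at the generic point of a product of elliptic curves, and arrange the equations so that they cannot leave it. Here we borrow an idea from Scavia, Tschinkel and Zhang \cite[Proposition~3.1]{STZ}, who studied $R$-equivalence on conic bundles. They observed that a Gauss valuation enlarges the value group only by a cyclic group, and used this to confine the reduction of a rational curve to a curve of genus one. For earlier uses of specialization in the study of $R$-equivalence, see Koll\'ar \cite{Ko}.

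\begin{Rk}
The second ingredient needs a non-cyclic abelian subgroup, and we do not obtain Theorem A for involutions. For them we prove its analogue when $Z$ is a quartic curve of genus one, see Section \ref{sec:inv}.
\end{Rk}

\section{Preliminaries on twists and valuations}\label{sec:prelim}

We collect the standard facts used below. Varieties are quasi-projective and geometrically integral.

$\bullet$ A faithful action of a finite group $G$ on a $k$-rational variety $X$ of dimension $n$ defines an embedding $G\subset\Cr_n(k)$, up to conjugacy. We call $X$ a \emph{model}. The subgroup is $F$-linearizable if and only if $X_F$ is $G$-birational to a linear representation.

$\bullet$ Let $L_0/K_0$ be a Galois extension with group $A$, where $K_0\supset k$, and let $X$ be a $k$-variety with an action of $A$. The \emph{twist} $X^\tau=(X\times_kL_0)/A$ is a $K_0$-form of $X$. For $K\supset K_0$, the $K$-points of $X^\tau$ are the equivariant morphisms $\Spec(K\otimes_{K_0}L_0)\to X$. Twisting respects products and birational equivalence. It takes linear representations to affine spaces, and projective spaces to Severi--Brauer varieties. See \cite{DR}.

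$\bullet$ If a variety with a smooth rational point admits a rational map to a proper variety, then the latter has a rational point (Lang--Nishimura). A Severi--Brauer variety with a rational point is a projective space. See \cite{Po2}.

$\bullet$ Let $A\subset G$ be finite groups, and let $A$ act faithfully on a variety $X$ of positive dimension. Put
$$
\Coind X=\{\phi\colon G\to X \mid \phi(ag)=a\phi(g)\text{ for } a\in A,\ g\in G\}\cong X^{[G:A]}.
$$
The group $G$ acts faithfully on it by right translations. This construction respects equivariant birational equivalence and takes representations to representations. An $A$-fixed point of $X$ gives a $G$-fixed point of $\Coind X$. Restricting $\phi$ to $A$ and to $G\setminus A$ gives an $A$-equivariant decomposition $\Coind X=X\times Y$.

$\bullet$ Let $K$ be complete for a non-trivial real valuation $\nu$, with value group $\Lambda$ and residue field $\kappa$. If $X$ is a smooth $K$-variety, every non-empty subset of $X(K)$ that is open for the valuation topology is Zariski dense. This follows from the implicit function theorem.

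$\bullet$ For $K$ as above and $\rho\in\RR$, the \emph{Gauss valuation} $\nu_\rho$ of $K(s)$ is given by
$$
\nu_\rho\Bigl(\sum c_is^i\Bigr)=\min_i\bigl(\nu(c_i)+i\rho\bigr).
$$
Its value group is $\Lambda+\ZZ\rho$. For $g\in K(s)^*$, the function $\rho\mapsto\nu_\rho(g)$ is continuous. If $\rho\notin\QQ\Lambda$, the non-zero terms of a polynomial have distinct values, so the residue field is $\kappa$. If $\rho=\nu(\gamma)$ with $\gamma\in K^{\rm alg}$, the residue field of $\nu_\rho$ on $K^{\rm alg}(s)$ is the rational function field $\kappa^{\rm alg}(w)$, where $w$ is the residue of $s/\gamma$.

$\bullet$ The valuation of a vector means the least valuation of its coordinates.

\section{Proofs of main results}\label{sec:proof}

Theorem A is the case $p=2$, $G=(\ZZ/2)^2$ of the next statement.

\begin{Th}\label{th:main}
Let $p$ be a prime, $k$ a field containing a primitive $p$-th root of unity, and $G$ a finite group containing $(\ZZ/p)^2$. Let $Z$ be a projective $k$-scheme. For all sufficiently large $n$ there is an embedding $G\subset\Cr_n(k)$ with the following properties, where $F$ ranges over all extensions of $k$:
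\begin{enumerate}
\item[(a)] $G$ fixes a $k$-point on a smooth model;
\item[(b)] if $Z(F)\ne\emptyset$, then $G$ is $F$-linearizable;
\item[(c)] if $Z(F)=\emptyset$, then $G$ is not stably projectively $F$-linearizable.
\end{enumerate}
\end{Th}

\begin{proof}
These properties survive the addition of variables with trivial action, so it suffices to find one $n$. Identify a subgroup $(\ZZ/p)^2$ of $G$ with $A=\mu_p\times\mu_p$, and let $\hat A$ be its character group.

\medskip
\noindent\emph{Step 1. A quadratic map.}
By means of a Veronese embedding, realize $Z$ as the zero locus in $\PP^r$ of quadratic forms $q_1,\dots,q_c$ in $x=(x_0,\dots,x_r)$. Let $V$ be the representation of $A$ with coordinates
$$
x_0,\dots,x_r,\qquad y_\chi\quad(\chi\in\hat A),
$$
where the $x_j$ are invariant and $y_\chi(gv)=\chi(g)y_\chi(v)$. Fix a non-trivial $\delta\in\hat A$. The quadratic forms
\begin{equation}\label{eq:f}
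q_i(x),\qquad x_jy_\chi,\qquad y_\chi^2-y_{\chi\delta}\,y_{\chi\delta^{-1}}
\end{equation}
(for all $i,j,\chi$) are semi-invariant. They are therefore the components of an equivariant quadratic map $f\colon V\to W$ to a representation $W$ of $A$. Denote its polarization by
$$
\langle v,v'\rangle=f(v+v')-f(v)-f(v').
$$

Suppose that $v\in V_F$ is a non-zero eigenvector of $A$ with $f(v)=0$. At most one coordinate $y_\chi(v)$ can be non-zero, so the last forms in \eqref{eq:f} force $y(v)=0$. Then $x(v)$ is an $F$-point of $Z$. Thus
\begin{equation}\label{eq:eigen}
Z(F)=\emptyset\ \Longrightarrow\ f(v)\ne0\text{ for all non-zero eigenvectors }v\in V_F.
\end{equation}

Call $w\in W_F$ \emph{full} if its $\chi$-isotypic component is non-zero for every $\chi\in\hat A$. In the coordinates $(x;y)$ put
$$
e_0=(1,0,\dots,0;\,0,\dots,0),\quad z_0=(0,\dots,0;\,1,\dots,1),\quad e=e_0+z_0.
$$
Then $f(z_0)=0$. Looking at the components $x_jy_\chi$ of $f$, we see that
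\begin{equation}\label{eq:full}
\begin{aligned}
&\langle v,z_0\rangle\text{ is full whenever }x_0(v)\ne0,\\
&\langle e,z\rangle\text{ is full whenever }z\ne0\text{ and }y(z)=0.
\end{aligned}
\end{equation}

The algebra $\End_A(W)$ is a product of matrix algebras over a field with at least three elements, so it is spanned by its units. Choose a finite spanning set of units and list each of its members twice, once with each sign. We obtain $M_1,\dots,M_m\in\End_A(W)^*$ and $\varepsilon_1,\dots,\varepsilon_m\in\{1,-1\}$ such that
\begin{equation}\label{eq:M}
\sum_i\varepsilon_iM_i=0,\qquad M_1w,\dots,M_mw\text{ span }W_F\text{ for every full }w\in W_F.
\end{equation}

\medskip
\noindent\emph{Step 2. The variety.}
Let $C\subset\PP^2_k$ be a smooth cubic with a $k$-point. Choose affine coordinates $(a,b)$ centred at this point in which its equation is
$$
h(a,b)=b+(\text{terms of degree at least }2)=0.
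$$
Denote by $C_0$ this affine part of $C$. Let $T$ be the torus $u_1u_2u_3=1$, on which $A=\mu_p\times\mu_p$ acts by multiplying the coordinates $(u_1,u_2)$. Put
$$
B=T\times(\Aff^2)^m,
$$
with invariant coordinates $(a_l,b_l)$ on the $l$-th plane. For an index $\iota=(l,j)$ in $I=\{1,\dots,m\}\times\{1,2,3\}$, define an invariant function on $B$ by
\begin{equation}\label{eq:psi}
\psi_\iota=u_j^p\,h(a_l,b_l).
\end{equation}
For each $\iota$ take a variable $v^\iota=(v^\iota_1,\dots,v^\iota_m)\in V^m$, and consider in $B\times(V^m)^I$ the $W$-valued equations
\begin{equation}\label{eq:X}
\sum_{i=1}^m(\varepsilon_i+\psi_\iota a_i)\,M_if(v^\iota_i)=0\qquad(\iota\in I).
\end{equation}
Let $X^\circ$ be the open part of their zero scheme where all the linear maps
\begin{equation}\label{eq:diff}
V^m\to W,\qquad(\xi_i)\mapsto\sum_i(\varepsilon_i+\psi_\iota a_i)\,M_i\langle v^\iota_i,\xi_i\rangle
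\end{equation}
are surjective. It is $A$-stable and smooth over $B$. At each of its points, $v^\iota\ne0$ for every $\iota$.

Embed
$$
\Delta=T\times C_0^m\times\{v\in V\mid x_0(v)\neq0\}
$$
in $B\times(V^m)^I$ by setting all $v^\iota_i$ equal to $v$. The functions $\psi_\iota$ vanish on $\Delta$, so \eqref{eq:full} and \eqref{eq:M} give $\Delta\subset X^\circ$. Define $X$ as the connected component of $X^\circ$ containing $\Delta$. It is smooth and has a $k$-point, hence is geometrically integral. It is $A$-stable because $\Delta$ is, and $A$ acts freely on it.

\medskip
\noindent\emph{Step 3. Rationality and linearization.}
Let $z\in V_F$ be a vector such that $f(z)=0$ and $\langle e,z\rangle$ is full. Choose a complement $V'$ to $Fz$ in $V_F$, and write $v^\iota_i=\tilde v^\iota_i+t^\iota_iz$ with $\tilde v^\iota_i\in V'$. Then
$$
f(v^\iota_i)=f(\tilde v^\iota_i)+t^\iota_i\langle\tilde v^\iota_i,z\rangle,
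\qquad
\langle v^\iota_i,z\rangle=\langle\tilde v^\iota_i,z\rangle.
$$
Thus \eqref{eq:X} is a system of inhomogeneous linear equations in the $t^\iota_i$, whose coefficients are functions on $B_F\times(V'^m)^I$.

Let $U_z\subset B_F\times(V'^m)^I$ be the open set where, for each $\iota$, the $m$ vectors $(\varepsilon_i+\psi_\iota a_i)M_i\langle\tilde v^\iota_i,z\rangle$ span $W$. The part $X_z$ of the zero scheme of \eqref{eq:X} lying over $U_z$ is a bundle of affine spaces over $U_z$. It is open in $X^\circ_F$, as one sees by taking the $\xi_i$ in \eqref{eq:diff} proportional to $z$. By \eqref{eq:M}, it contains the points of $\Delta_F$ with $v=e$. Being irreducible, $X_z$ is a dense open subset of $X_F$.

Solving the linear system over $F(U_z)$, we find that $F(X)$ is the rational function field in the following variables:
\begin{equation}\label{eq:coord}
u_1,\ u_2,\quad a_l,\ b_l,\quad\text{the coordinates of the }\tilde v^\iota_i,\quad\text{some of the }t^\iota_i.
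\end{equation}

We apply this twice, using \eqref{eq:full}. First take $F=k$ and $z=z_0$. It follows that \emph{$X$ is $k$-rational}.

Next suppose that $Z(F)\ne\emptyset$, and take $z=(x;0)$, where $x$ represents an $F$-point of $Z$. This vector is $A$-invariant, and we can choose $V'$ to be $A$-stable. The $t^\iota_i$ are then invariant, so $A$ acts linearly on the variables \eqref{eq:coord}. Hence \emph{$X_F$ is $A$-birational to a representation}.

\medskip
\noindent\emph{Step 4. A fixed point.}
Let $B'$ be the affine scheme with coordinates $u_1,u_2,a_l,b_l,d_l$ and equations
$$
h(a_l,b_l)=(u_1u_2)^pd_l\qquad(1\le l\le m).
$$
It contains $B$ as the open set $u_1u_2\ne0$. The action of $A$ extends to $B'$, the $d_l$ being invariant. So do the functions \eqref{eq:psi}, with $\psi_{(l,3)}=d_l$. Consider the equations \eqref{eq:X} over $B'$. Their zero scheme contains the plane
$$
a_l=b_l=d_l=0,\qquad v^\iota_i=e_0,\qquad(u_1,u_2)\in\Aff^2.
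$$
It is smooth along this plane, because $\partial h/\partial b=1$ there and the maps \eqref{eq:diff} are surjective. Let $X'$ be the component of its smooth locus containing the plane. Since the plane meets $\Delta$, the variety $X'$ is $A$-birational to $X$. The origin of the plane is an $A$-fixed $k$-point of $X'$.

\medskip
\noindent\emph{Step 5. The obstruction.}
For an extension $F/k$, put
$$
L_0=F(\pi_1,\pi_2),\qquad K_0=F(\pi_1^p,\pi_2^p),
$$
where $\pi_1,\pi_2$ are independent variables on which $A$ acts as on $u_1,u_2$. All twists are taken with respect to $L_0/K_0$. The following result is proved in Section \ref{sec:obstr}.

\begin{Th}\label{th:obstr}
Suppose that $Z(F)=\emptyset$. Then there is no smooth $K_0$-variety $Y$ such that $X^\tau\times Y$ is $K_0$-rational.
\end{Th}

Embed $G$ in a Cremona group by means of the smooth $k$-rational variety $\Coind X'$. Step 4 gives (a), and Step 3 gives (b).

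Suppose that $G$ is stably projectively $F$-linearizable. Write $\Coind X'=X'\times Y'$ as an $A$-variety. For some $d$, the smooth $K_0$-variety $X'^\tau\times Y'^\tau\times\Aff^d$ is then birational to a Severi--Brauer variety. It has a $K_0$-point, coming from the fixed point. Hence the Severi--Brauer variety is a projective space, and $X^\tau\times Y'^\tau\times\Aff^d$ is $K_0$-rational. By Theorem \ref{th:obstr}, $Z(F)\ne\emptyset$. This proves (c).
\end{proof}

We turn to global fields. Recall that any finite set of non-complex places of even cardinality is the set of places where some smooth conic has no local point.

\begin{proof}[Proof of Theorem B]
In each case we apply Theorem \ref{th:main} with $p=2$.

(i) Take a Galois extension of $k$ with group $S_3$. Let $k_2$ and $k_3$ be a quadratic and a cubic subextension. If the decomposition group at $v$ is cyclic, then $k_2$ or $k_3$ embeds in $k_v$. The remaining places are finite in number. Choose a smooth conic $Q$ which has local points at all of them and has no $k$-point. Put
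$$
Z=\Spec k_2\sqcup\Spec k_3\sqcup Q.
$$
Then $Z(k)=\emptyset$, while $Z$ has points over every $k_v$, over $k_2$, over $k_3$, and over $F=k(Q)$.

It remains to treat the geometric Picard module $N$ of a smooth projective model. As the model is rational, $N$ does not change when $k$ is replaced with $F$. Since $G$ is $F$-linearizable, \cite[Theorem~B]{Ku2} gives an isomorphism $N\oplus S\cong S'$, where $S,S'$ are permutation modules over $G\times\Gal(\bar F/F)$. The extension $F/k$ is regular, so $\Gal(\bar F/F)\to\Gal(\bar k/k)$ is onto. Its kernel $H$ acts trivially on $N$. Hence $N\oplus S^H\cong S'^H$. The modules $S^H$ and $S'^H$ are permutation modules over $G\times\Gal(\bar k/k)$, with bases given by sums over $H$-orbits.

(ii) Let $d\ge5$ be at least the prescribed number, and let $k'/k$ be a Galois extension with group $S_d$. Let $Z$ be the disjoint union of the schemes $\Spec k'^H$, where $H$ runs over the solvable subgroups of $S_d$. Then $Z(F)\ne\emptyset$ if and only if $\Gal(k'F/F)$ is solvable. This holds for $F=k_v$. If $F/k$ is solvable, or of degree less than $d$, then $\Gal(k'F/F)$ contains the alternating group.

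(iii) Take $Z=Q_1\sqcup Q_2$, where $Q_1,Q_2$ are conics whose sets of places without local points intersect exactly in the prescribed set.
\end{proof}

\begin{Rk}\label{rk:motivic}
In (i), let $k$ be a number field. Twist a smooth projective model by any $G$-torsor over any extension of $k$. The resulting variety becomes rational over finite extensions whose degrees have greatest common divisor $1$. By restriction and corestriction, it is universally $\mathrm{CH}_0$-trivial. In particular, all its unramified cohomology comes from the ground field.
\end{Rk}

We now show that the projectivity of $Z$ cannot be dropped. The tool is the specialization theorem of Kresch and Tschinkel \cite[Section~6]{KT}, applied to constant families. It says that two smooth projective varieties with faithful actions of $(\ZZ/2)^2$, over a field $F$ of characteristic zero, are equivariantly birational over $F$ as soon as they are so over $F((t))$.

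\begin{Prop}\label{prop:converse}
Let $k$ be of characteristic zero, and let $Y$ be a $k$-scheme of finite type. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cP(Y)=\cL(G)$ for a subgroup $G\cong(\ZZ/2)^2$ of some $\Cr_n(k)$;
\item[(ii)] $\cP(Y)=\cP(Z)$ for a projective $k$-scheme $Z$.
\end{enumerate}
\end{Prop}

\begin{proof}
Theorem A shows that (ii) implies (i). Assume (i). Stratify $Y_{\rm red}$ into smooth affine pieces, and let $Z$ be the disjoint union of smooth projective compactifications of the pieces. Clearly $\cP(Y)\subset\cP(Z)$.

Conversely, let $Z(F)\ne\emptyset$. By the implicit function theorem $Y$ has an $F((t))$-point, so $G$ is $F((t))$-linearizable. The corresponding representation $R$ is a sum of characters, hence is defined over $k$. Apply the specialization theorem to a smooth projective model of $G$ and to $\PP(R\oplus k)$. It shows that $G$ is $F$-linearizable, so $Y(F)\neq\emptyset$.
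\end{proof}

\section{Proof of Theorem \ref{th:obstr}}\label{sec:obstr}

Throughout this section $Z(F)=\emptyset$. Put $E=F(C^m)$, and let
$$
\eta=(\alpha_l,\beta_l)_{1\le l\le m}\in C_0^m(E)
$$
be the generic point.

\begin{Lm}\label{lem:aniso}
Let $v_1,\dots,v_m\in V_E$ lie in one eigenspace of $A$, and suppose that they are not all zero. Then $\sum_i\alpha_iM_if(v_i)\ne0$.
\end{Lm}

\begin{proof}
The function $a$ is a local parameter on $C$ at the origin. Hence $E$ embeds in $F((\alpha_1))\cdots((\alpha_m))$. This gives a valuation $\omega\colon E^*\to\ZZ^m$, trivial on $F$ and with residue field $F$, such that the $\omega(\alpha_i)$ form the standard basis.

Let $v_i\ne0$. Divide $v_i$ by a coordinate of least value and reduce. The result is a non-zero eigenvector in $V_F$, so $f$ does not vanish on it, by \eqref{eq:eigen}. As $M_i$ is invertible over $k$, we get
$$
\omega\bigl(\alpha_iM_if(v_i)\bigr)=\omega(\alpha_i)+2\omega(v_i).
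$$
These values are pairwise distinct modulo $2\ZZ^m$. The sum therefore has a single term of least value and cannot vanish.
\end{proof}

Give $E(\pi_1,\pi_2)$ the valuation $\nu$ which is trivial on $E$ and satisfies
$$
\nu(\pi_1)=1,\qquad\nu(\pi_2)=\sqrt2.
$$
Let $K$ be the completion of $E(\pi_1^p,\pi_2^p)$, and let $L=K\otimes_{K_0}L_0=K(\pi_1,\pi_2)$. Both have residue field $E$. The value group of $K$ is
$$
\Lambda=p\ZZ+p\sqrt2\,\ZZ.
$$
The invariant functions $a_l,b_l$ define a morphism $X^\tau\to(\Aff^2)^m\subset(\PP^2)^m$. Composing it with reduction, we obtain a map
$$
\red\colon X^\tau(K)\to(\PP^2)^m(E).
$$

\begin{Prop}\label{prop:stuck}
Let $\varphi\colon\PP^1_K\dashrightarrow X^\tau_K$ be a rational map defined at $0$ and at $\infty$. If $\red\varphi(0)=\eta$, then $\red\varphi(\infty)=\eta$.
\end{Prop}

\begin{proof}
Regard $\varphi$ as an equivariant $L(s)$-point of $X$, and denote its coordinates by the same letters as the coordinate functions. Equivariance means that each coordinate lies in the eigenspace $\pi_1^i\pi_2^jK(s)$ corresponding to its character. In particular,
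\begin{equation}\label{eq:cosets}
u_1\in\pi_1K(s)^*,\qquad u_2\in\pi_2K(s)^*,\qquad a_l,b_l\in K(s).
\end{equation}

For each $l$, represent the point $(1:a_l:b_l)$ by a vector polynomial
$$
P_l(s)=\sum_ic_{li}s^i,\qquad c_{li}\in K^3.
$$
For $\rho$ outside a finite set $\Sigma\subset\QQ\Lambda$, the minimum of $\nu(c_{li})+i\rho$ is attained, for each $l$, at a single index $i$. The reduction of $(1:a_l:b_l)$ with respect to $\nu_\rho$ is then the reduction of the point $[c_{li}]\in\PP^2(K)$. Together these reductions form a point $r(\rho)\in(\PP^2)^m(E)$. The function $r$ is locally constant on $\RR\setminus\Sigma$. It equals $\red\varphi(0)$ for $\rho\gg0$ and $\red\varphi(\infty)$ for $\rho\ll0$.

Let $\rho_0\in\Sigma$, and suppose that $r=\eta$ on an interval $J=(\rho_0,\rho_1)$ disjoint from $\Sigma$. It suffices to show that $r=\eta$ immediately to the left of $\rho_0$.

\medskip
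\noindent\emph{Step 1. We have $\nu_{\rho_0}(\psi_\iota)\ge0$ for all $\iota\in I$.}

By continuity, it is enough to prove $\nu_\rho(\psi_\iota)\ge0$ for $\rho\in J\setminus\QQ\Lambda$. For such $\rho$, the residue field of $\nu_\rho$ on $L(s)$ is $E$, and $a_i$ has residue $\alpha_i$. The numbers $1,\sqrt2,\rho$ are linearly independent over $\QQ$. Hence the $p^2$ eigenspaces of $A$ in $L(s)$ take their values in pairwise distinct cosets of $\Lambda+\ZZ\rho$.

Recall that $v^\iota\ne0$. Let $\theta$ be a coordinate of $v^\iota$ of least value, and let $\bar v_i\in V_E$ be the residue of $v^\iota_i/\theta$. Only coordinates with the same character as $\theta$ can have the same value as $\theta$. Therefore $\bar v_1,\dots,\bar v_m$ lie in one eigenspace, and they are not all zero.

If $\nu_\rho(\psi_\iota)<0$, divide the equation \eqref{eq:X} by $\psi_\iota\theta^2$ and take residues. This gives $\sum_i\alpha_iM_if(\bar v_i)=0$, contrary to Lemma \ref{lem:aniso}.

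\medskip
\noindent\emph{Step 2. We have $\nu_{\rho_0}(h(a_l,b_l))>0$ for all $l$.}

Suppose that $\nu_{\rho_0}(u_1)=\nu_{\rho_0}(u_2)=0$. By \eqref{eq:cosets}, both $1$ and $\sqrt2$ then belong to $\Lambda+\ZZ\rho_0$. This is impossible: their classes modulo $\Lambda$ generate $(\ZZ/p)^2$, whereas $(\Lambda+\ZZ\rho_0)/\Lambda$ is cyclic.

Since $u_1u_2u_3=1$, it follows that $\nu_{\rho_0}(u_j)<0$ for some $j\in\{1,2,3\}$. Step 1, applied to $\iota=(l,j)$, now gives
$$
\nu_{\rho_0}\bigl(h(a_l,b_l)\bigr)\ge-p\,\nu_{\rho_0}(u_j)>0.
$$

\medskip
\noindent\emph{Step 3. The function $r$ does not jump at $\rho_0$.}

Choose $\gamma\in K^{\rm alg}$ with $\nu(\gamma)=\rho_0$, and let $w$ be the residue of $s/\gamma$. The functions $a_l,b_l$ are integral for $\nu_\rho$ when $\rho\in J$, hence also for $\nu_{\rho_0}$. By Step 2, their residues $\bar a_l,\bar b_l\in E^{\rm alg}(w)$ satisfy $h(\bar a_l,\bar b_l)=0$. As $C$ has genus one, these residues are constant.

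Divide $P_l$ by a scalar of value $\nu_{\rho_0}(P_l)$ and reduce. We get a vector polynomial in $w$ which represents the constant point $(1:\bar a_l:\bar b_l)$. Its non-zero coefficients are therefore proportional to one another. These coefficients represent the reductions of the points $[c_{li}]$, where $i$ runs over the indices minimizing $\nu(c_{li})+i\rho_0$. The smallest of these indices computes $r$ to the right of $\rho_0$, and the largest computes $r$ to the left. Hence the two values of $r$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:obstr}]
Suppose that a dense open subset $U\subset X^\tau\times Y$ is isomorphic over $K_0$ to an open subset of an affine space. Since $K_0$ is infinite, there is a point $(P_\infty,y_\infty)\in U(K_0)$. The residue field of $\nu$ on $K_0$ is $F$, so $\red P_\infty$ is an $F$-point. In particular, $\red P_\infty\ne\eta$.

The $L$-point of $\Delta$ given by
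$$
(u_1,u_2)=(\pi_1,\pi_2),\qquad(a_l,b_l)=(\alpha_l,\beta_l),\qquad v=e_0
$$
is equivariant. It defines a point of $X^\tau(K)$ with reduction $\eta$. Thus $\red^{-1}(\eta)\times Y(K)$ is non-empty. It is open for the valuation topology, hence Zariski dense. So it contains a point $(P_0,y_0)\in U(K)$.

Join $(P_0,y_0)$ and $(P_\infty,y_\infty)$ by a line in the affine space, and project to $X^\tau_K$. We obtain a rational map $\varphi\colon\PP^1_K\dashrightarrow X^\tau_K$ with $\varphi(0)=P_0$ and $\varphi(\infty)=P_\infty$. This contradicts Proposition \ref{prop:stuck}.
\end{proof}

\section{Involutions}\label{sec:inv}

When $Z$ is cut out by two quadrics, the first ingredient alone suffices, and a group of order two is enough.

\begin{Prop}\label{prop:inv}
Let $k$ be of characteristic different from $2$, and let $Z\subset\PP^3_k$ be a smooth complete intersection of two quadrics. There is an involution $g\in\Cr_5(k)$ which is $F$-linearizable if $Z(F)\ne\emptyset$, and is not stably $F$-linearizable if $Z(F)=\emptyset$.
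\end{Prop}

\begin{proof}
Let $f\colon k^4\to k^2$ be the quadratic map defining $Z$, with polarization $\langle\ ,\ \rangle$. Consider
$$
X=\{f(x)=f(y)\}\subset\PP^7,\qquad g(x:y)=(x:-y).
$$
The equations can be written as $\langle x+y,x-y\rangle=0$. For $u\ne0$, the linear map $\langle u,\cdot\rangle$ has rank $2$, except at the vertices of the four cones containing $Z$, where it has rank $1$. So the part of $X$ where $\langle x+y,\cdot\rangle$ is not surjective has dimension at most $3$. Every component of $X$ has dimension at least $5$. It follows that $X$ is a geometrically integral fivefold, birational to a vector bundle over an open subset of $\PP^3$. Thus $X$ is $k$-rational.

Let $z\in F^4$ represent a point of $Z$. Choose a complement $V'$ to $Fz$, and write $x=x'+tz$, $y=y'+t'z$. The equations become
$$
f(x')-f(y')+t\langle x',z\rangle-t'\langle y',z\rangle=0.
$$
Since $Z$ is smooth, $\langle\cdot,z\rangle$ has rank $2$ on $V'$. Hence this system has a unique solution $(t,t')$ for general $(x',y')$. So $X_F$ is equivariantly birational to $\PP(V'\oplus V')$, on an affine chart of which $g$ acts linearly.

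The twist of $X$ by $F(\sqrt\lambda)/F(\lambda)$ is given by $f(x)=\lambda f(y)$. If $g$ is stably $F$-linearizable, this proper variety is stably rational, and so has an $F(\lambda)$-point. Suppose that $Z(F)=\emptyset$. Then for every non-zero $x\in F(\lambda)^4$ the vector $f(x)$ is non-zero and has even $\lambda$-adic valuation. So there is no such point.
\end{proof}

\begin{Ex}
The Lind--Reichardt curve
$$
x_0x_2=x_1^2,\qquad 2x_3^2=x_2^2-17x_0^2
$$
has points over all completions of $\QQ$ and has no $\QQ$-point. It gives an involution in $\Cr_5(\QQ)$ which is everywhere locally linearizable and is not stably $\QQ$-linearizable. This involution is linearizable over the function field of the curve. The argument in the proof of Theorem B(i) then shows that its Picard module is stably permutation. Thus the obstruction of \cite{Ku2} is not the only one even for involutions.
\end{Ex}

\section{Concluding remarks}

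\begin{Rk}
Theorem A applies to varieties whose lack of rational points is not explained by the Brauer--Manin obstruction, even after passing to \'etale covers, such as those of Poonen \cite{Po1}. Moreover, the construction is effective. An algorithm deciding the $\QQ$-linearizability of Klein four-subgroups of Cremona groups would therefore decide whether a projective variety over $\QQ$ has a rational point.
\end{Rk}

\begin{Rk}
We made no attempt to minimize $n$. It grows with the number of quadrics needed to define $Z$ and with the dimension of the ambient space.
\end{Rk}

The rank of $A$ matters only in Step 2 of the proof of Proposition \ref{prop:stuck}, but that step fails for cyclic groups. The next question remains open.

\begin{Qu}
Does Theorem A hold for groups of order two? Is every class $\cP(Z)$, with $Z$ projective and $Z(k^{\rm sep})\ne\emptyset$, the class of fields over which some $k$-variety is rational?
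\end{Qu}

\end{document}
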